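\documentclass[preprint,prd,amsmath,amssymb,nofootinbib,tightenlines]{revtex4}
\usepackage{slashed}
\begin{document}

\title{Regenerated MeV-Scale Dark Matter in Neutrino Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension-six operators that make a light dark fermion $f$ visible in a neutrino detector also make it decay. This is known to leave one usable operator, for masses below $m_\pi$, with a Super-K reach of order 100 TeV. We show that all three restrictions can be removed if $f$ is one Majorana component of a Dirac fermion and the dark matter is the other component, $\chi$. A vector interaction with baryons converts $\chi$ into $f$ coherently in the Earth, as in kaon regeneration. The conversion probability saturates at order one, while the halo decay rate falls as the square of the same interaction. For an explicit choice of parameters, the dark matter lifetime at fixed event rate grows by a factor of $10^{14}$. For masses of 200--400 MeV, the total Super-K rate of contained events then bounds the effective scale of the right-handed operator at $(5\mbox{--}10)\times10^4$ TeV, and those of the other five at $3\times10^4$ to $5\times10^6$ TeV. The mechanism requires a very small mass splitting and an invisible decay that removes the primordial $f$ population.
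\end{abstract}

\maketitle

\section{Introduction}

A dark matter (DM) particle that gives up its rest mass in a detector can be seen by neutrino experiments even if it is very light. Kile and Soni \cite{KS} studied this possibility for a singlet fermion $f$ captured through $\bar f p\to e^+n$. They listed six operators and found five of them too tightly constrained by the DM lifetime. The sixth, a right-handed charged current ${\cal O}_{VR}$, survived for masses below $m_\pi$. For this operator they obtained Super-Kamiokande (Super-K) limits of 80--120 TeV on the new physics scale $\Lambda$.

Later work has kept within these boundaries. Dror, Elor and McGehee \cite{DEM} treated nuclear targets and found capture competitive for masses up to about 30 MeV. Limits have been set by EXO-200 \cite{EXO} and from radiochemical data \cite{IT}. Most recently, Bell, Newstead and Verde \cite{BNV} derived a supernova bound, equal to 13 TeV in the normalization used here. They too confined their study of DM to masses below about 100 MeV because of decays.

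The obstacle above $m_\pi$ is severe. At a mass of 400 MeV, the Super-K fiducial volume holds about $2\times10^{10}$ DM particles. A lifetime of $10^{25}$ s then allows fewer than $10^{-7}$ decays there per year, and captures are rarer still. A signal is possible only if the state in the detector differs from the state in the halo.

Here we show that the Earth can make this change with probability of order one. We take $f$ to be half of a Dirac fermion, and the DM to be the other half, $\chi$. A discrete symmetry keeps $\chi$ out of the six operators. Ordinary matter gives the Dirac particle and its antiparticle opposite potentials, and so rotates $\chi$ into $f$. The Earth is thick and DM is slow, so a very weak interaction suffices. All six operators then become observable, masses above $m_\pi$ are allowed, and the reach for ${\cal O}_{VR}$ rises by three orders of magnitude.

Several ingredients come from earlier work. The rotation is that of kaon regeneration \cite{kaon} and of neutrinos in matter \cite{Wolf}. Off-diagonal vector couplings are familiar from inelastic DM \cite{TW}, and DM--anti-DM oscillations have been studied in the early universe \cite{osc}. LoSecco \cite{LoSecco} considered DM decays inside water detectors, and Ref.~\cite{Luminous} considered the decay of a state excited in the Earth.

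The closest work is self-destructing DM \cite{SDDM}, in which scattering in the Earth turns a long-lived bound state into one that releases its whole mass. Our mechanism differs in two respects. First, the conversion is coherent, so its probability does not fall with the scattering cross-section. Second, $\chi$ is elementary and can be all of the DM. Matter-induced decays have also been obtained with a long-range scalar sourced by the Earth \cite{DHJ,CAB}; we need no long-range field.

Section \ref{sec:ops} gives the interactions. Section \ref{sec:dm} derives the $\chi$ lifetime and checks the cosmology. In section \ref{sec:sk} we compute the regeneration probability and the Super-K limits. Section \ref{sec:disc} examines the assumptions, and section \ref{sec:conc} summarizes.

\section{Operator Basis}
\label{sec:ops}

We write $L$, $Q$, $\ell_R$, $u_R$, $d_R$ for the first-generation Standard Model (SM) fermions and $\phi$ for the Higgs doublet. The operators of Ref.~\cite{KS} are
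\begin{align}
{\cal O}_W&=g\bar L\tau^a\tilde\phi\,\sigma^{\mu\nu}f\,W^a_{\mu\nu}, &
{\cal O}_{\tilde V}&=\bar\ell_R\gamma^\mu f\,\phi^\dagger D_\mu\tilde\phi,\nonumber\\
{\cal O}_{VR}&=\bar\ell_R\gamma_\mu f\,\bar u_R\gamma^\mu d_R, &
{\cal O}_{Sd}&=\epsilon_{ij}\bar L^if\,\bar Q^jd_R,\\
{\cal O}_{Su}&=\bar Lf\,\bar u_RQ, &
{\cal O}_T&=\epsilon_{ij}\bar L^i\sigma^{\mu\nu}f\,\bar Q^j\sigma_{\mu\nu}d_R .\nonumber
\end{align}
As in that work, we switch on one operator at a time and set the coefficient of $\bar L\tilde\phi f$ to zero. The coefficients are $C_I/\Lambda^2$, renormalized at 2 GeV, and we abbreviate $G_I=|C_I|/\Lambda^2$. We call $G_I^{-1/2}$ the effective scale. The particles that generate the operator have mass $M$, which lies far below this scale if their couplings are small.

Let $\psi=(f+i\chi)/\sqrt2$ be a Dirac singlet, with $f$ and $\chi$ Majorana fields. The interactions are
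\begin{align}
{\cal L}={}&\bar\psi(i\slashed\partial-m)\psi-\frac{\delta}{2}\bar ff
-X_\mu\left(g_D\bar\psi\gamma^\mu\psi+g_BJ^\mu\right)\nonumber\\
&+\left(\frac{C_I}{\Lambda^2}{\cal O}_I+y\,a\,\bar N_Lf+\mbox{h.c.}\right).
\label{eq:L}
\end{align}
The vector boson $X$ has mass $m_X>m$. Its coupling to the dark fermions is off-diagonal, since $\bar\psi\gamma^\mu\psi=i\bar f\gamma^\mu\chi$.

We take $J^\mu$ to be the current of $B-3L_\tau$. All six operators conserve it, and it is anomaly free when a right-handed neutrino is included \cite{Ma}. We assume that this neutrino is heavy and that kinetic mixing with the photon arises only from loops. Equation (\ref{eq:L}) is written in unitary gauge. If $X$ gets its mass from a Higgs field $S$ with the charge of $\psi$, then $f$ stands for the invariant combination $S^\dagger\psi+S\psi^c$.

The last term lets $f$ decay to a very light hidden fermion $N$ and scalar $a$. Only the resulting lifetime $\tau_0$ will matter.

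Exchange of $X$ shifts the energies of a slow particle and antiparticle by $\pm V$, where
\begin{equation}
V=G_Xn_B,\qquad G_X=\frac{g_Dg_B}{m_X^2},
\end{equation}
and $n_B$ is the baryon density. The states $f$ and $\chi$ are the sum and difference of the particle and antiparticle states. In the basis $(\chi,f)$, the Hamiltonian is therefore
\begin{equation}
H=\begin{pmatrix}0&V\\ V&\delta-i\Gamma_f/2\end{pmatrix}.
\label{eq:H}
\end{equation}
We work where the visible width $\Gamma_{\rm vis}$ of $f$ is small, so that $\Gamma_f\simeq1/\tau_0$.

For numerical illustration we use
\begin{gather}
m=400\mbox{ MeV},\quad m_X=500\mbox{ MeV},\quad M=2\mbox{ TeV},\nonumber\\
g_B=5\times10^{-5},\quad g_D=5\times10^{-3},\quad \tau_0=3\times10^5\mbox{ s}.
\label{eq:bench}
\end{gather}
This gives $G_X=(1\mbox{ TeV})^{-2}$. Rock of density $2.7\mbox{ g/cm}^3$ has $n_B=1.25\times10^{-17}\mbox{ GeV}^3$, so its potential is $V_\oplus=1.25\times10^{-14}$ eV.

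\section{Dark Matter Constraints}
\label{sec:dm}

We must show that $\chi$ is long lived, that it survives the early universe, and that the halo contains essentially no $f$. We take these in turn.

\subsection{The $\chi$ lifetime}

The Lagrangian is invariant under each of the sign changes
\begin{equation}
(\chi,X,g_B)\to-(\chi,X,g_B),\qquad(\chi,g_D)\to-(\chi,g_D).
\end{equation}
No decay of $\chi$ can have a $\chi$ or an $X$ in the final state. Every decay amplitude is therefore odd in both $g_B$ and $g_D$, to all orders and for each of the six operators. In particular, $\chi$ is stable when $g_B=0$, and its width is proportional to $(g_Dg_B)^2$ for small couplings.

A $\chi$--$f$ mass mixing could spoil this suppression, because it would be divided by the small splitting $\delta$. However, the phase of $C_I$ can be absorbed into the electron-flavor fields and that of $y$ into $N$. The new interactions thus conserve CP. The states $f$ and $\chi$ have opposite CP parities, like $K_1$ and $K_2$, and do not mix in vacuum. We neglect the effect of SM phases, which requires further electroweak loops.

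Two contributions remain at order $g_Dg_B$. In the first, $\chi$ becomes $f$ by emitting an $X$ that is absorbed by a quark in the operator. We compute it for ${\cal O}_{VR}$; the calculation parallels the short-distance correction to $\beta$ decay \cite{Sirlin}. For loop momenta $m_X\ll k\ll M$, we drop external momenta and replace $k^\alpha k^\beta$ by $k^2g^{\alpha\beta}/4$. The graphs with $X$ attached to $d$ and to $u$ then contain, respectively,
\begin{align}
\gamma^\mu\gamma^\alpha\gamma^\beta P_R\otimes\gamma_\mu\gamma_\alpha\gamma_\beta P_R&=16\,\gamma^\mu P_R\otimes\gamma_\mu P_R,\nonumber\\
\gamma^\mu\gamma^\alpha\gamma^\beta P_R\otimes\gamma_\beta\gamma_\alpha\gamma_\mu P_R&=4\,\gamma^\mu P_R\otimes\gamma_\mu P_R .
\end{align}
They have opposite signs, since the loop momentum runs in opposite directions along the quark line. The longitudinal part of the $X$ propagator cancels between them because both quarks have charge $g_B/3$. Thus $\chi$ acquires the operator ${\cal O}_{VR}$ with a coefficient of magnitude $\eta G_{VR}$, where
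\begin{equation}
\eta=g_D\,\frac{g_B}{3}\,\frac{16-4}{4}\,\frac{1}{16\pi^2}\ln\frac{M^2}{m_X^2}
=\frac{g_Dg_B}{16\pi^2}\ln\frac{M^2}{m_X^2}.
\label{eq:eta}
\end{equation}
This is a leading-logarithm result. At the point (\ref{eq:bench}) the logarithm is 16.6 and $\eta=2.6\times10^{-8}$. The lifetime of $\chi$ for decays through the operator is
\begin{equation}
\tau_\chi=\frac{1}{\eta^2\Gamma_{\rm vis}},\qquad\eta^2\simeq7\times10^{-16}.
\label{eq:tau}
\end{equation}

The second contribution is the tree-level process $\chi\to\nu_\tau\bar\nu_\tau f^*$, where the virtual $f$ has invariant mass $zm$. In the contact limit the emission rate near $z=1$ is
\begin{equation}
\Gamma_{\nu\nu}(z)=\frac{9G_X^2m^5(1-z)^5}{120\pi^3}.
\end{equation}
This expression overestimates the rate at smaller $z$, by a factor of 6.4 at $z=0$. Folding it with the $f$ propagator and the decay $f^*\to Na$ gives
\begin{equation}
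\tau_0\,\Gamma(\chi\to\nu\bar\nu Na)\lesssim\frac1\pi\int_0^1dz\,\frac{z(1+z^2)}{(1-z^2)^2}\frac{\Gamma_{\nu\nu}(z)}{m}
\le\frac{9G_X^2m^4}{2400\pi^4}\simeq10^{-18}.
\label{eq:tree}
\end{equation}
We used $1+z^2\le(1+z)^2$ and $\int_0^1z(1-z)^3dz=1/20$. The same suppression applies when $f^*$ decays visibly, and it is much stronger than $\eta^2$.

Equation (\ref{eq:tree}) corresponds to a partial lifetime of at least $3\times10^{23}$ s. For a sky-integrated halo column density of $3\times10^{23}\mbox{ GeV/cm}^2$, the antineutrino flux summed over flavors is at most about $0.2\mbox{ cm}^{-2}\mbox{s}^{-1}$, well below the atmospheric flux. Loops of charged fermions give $X$ an electron coupling of magnitude
\begin{equation}
\frac{e^2g_B}{6\pi^2}\sum_iN_c^iQ_i(B-3L_\tau)_i\ln\frac{M}{m_i}\simeq0.04\,g_B ,
\end{equation}
with the light-quark logarithms cut off at 0.5 GeV. The mode $e^+e^-Na$ is thus rarer by $2(0.04/3)^2$, and its lifetime is about $10^{27}$ s or more. For comparison, limits on sub-GeV DM decaying to $e^+e^-$ are roughly $10^{24}$--$10^{27}$ s \cite{SW,Voyager}.

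\subsection{Survival in the early universe}

Production through $X$ gives equal numbers of $\chi$ and $f$, with a density matrix proportional to the identity. The $f$ component decays at $t\sim\tau_0$. We need to check that the baryons do not drain $\chi$ through the same channel.

After $e^+e^-$ annihilation, $n_B\simeq2.25\times10^{-19}(t/\mbox{s})^{-3/2}\mbox{ GeV}^3$. At the point (\ref{eq:bench}) this gives $V=0.34\,(t/\mbox{s})^{-3/2}\mbox{ s}^{-1}$. Up to a time $t_1$, every state survives with probability at least $e^{-t_1/\tau_0}$. After $t_1$, the evolution operator differs in norm from its $V=0$ form by at most $\int_{t_1}^\infty V\,dt$, because neither evolution increases the norm. The final $\chi$ abundance, relative to the initial one, is therefore at least
\begin{equation}
e^{-t_1/\tau_0}\left(1-0.68\sqrt{1\mbox{ s}/t_1}\right)^2 .
\end{equation}
With $t_1=3000$ s this exceeds 0.96, for any $\delta$.

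At late times, Eq.~(\ref{eq:H}) limits the $f$ amplitude to $2V\tau_0$. In interstellar gas with $n_B=1\mbox{ cm}^{-3}$, the $f$ fraction is below $10^{-34}$. This is negligible beside $\eta^2$, so Eq.~(\ref{eq:tau}) governs the halo signal.

\subsection{Relic density and other constraints}

No further interaction is needed to produce the DM. Each reaction $\nu_\tau\bar\nu_\tau\to\psi\bar\psi$ leaves one $\chi$. For instantaneous reheating to a temperature $T\ll m$, the yield is
\begin{equation}
\frac{n_\chi}{s}\simeq\frac{T}{2m}\frac{n_{\rm eq}^2\,\sigma v}{s\,{\cal H}},\qquad
\sigma v=\frac{9g_D^2g_B^2m^2}{2\pi(4m^2-m_X^2)^2}.
\end{equation}
Here $n_{\rm eq}=2(mT/2\pi)^{3/2}e^{-m/T}$, $s$ is the entropy density and ${\cal H}$ is the Hubble rate. The observed value $n_\chi/s=1.1\times10^{-9}$ is obtained for $T\simeq30$ MeV. Other production channels shift this only slightly, because the yield is exponential in $T$.

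When the primordial $f$ decays, at a temperature near 2 keV, it carries about $5\times10^{-4}$ of the photon energy density. This adds about 0.002 to $N_{\rm eff}$. For the couplings allowed in section \ref{sec:sk}, its visible branching ratio is at most $2\times10^{-8}$, too small to affect the light elements.

The remaining effects of $X$ are also small at the point (\ref{eq:bench}). The DM--nucleon cross-section is $10^{-41}\mbox{ cm}^2$, below present sensitivity at this mass. The extra potential felt by $\nu_\tau$ is 0.4\% of the standard matter potential. Pair production in a supernova core at 30 MeV is suppressed by $e^{-2m/T}\sim3\times10^{-12}$.

\section{Signals in Super-Kamiokande}
\label{sec:sk}

\subsection{Regeneration}

Both decay and capture proceed at rates independent of the DM velocity. We therefore need only the fraction $P$ of the local DM density that is in the state $f$ at the detector.

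The kinetic energy is of order 100 eV, far above $V$ and $\delta$, so trajectories are straight. A crossing of the Earth takes less than a minute, so we can drop $\Gamma_f$. For $\delta=0$, the Hamiltonians at different points commute. A particle of speed $v_\chi$ that enters as $\chi$ is then found as $f$ with probability
\begin{equation}
p=\sin^2\left(\frac{G_X}{v_\chi}\int n_B\,dl\right).
\label{eq:p}
\end{equation}
For nadir angle $\theta$, the phase is at least
\begin{equation}
\frac{2V_\oplus R_\oplus\cos\theta}{v_\chi}\simeq800\,\cos\theta\left(\frac{G_X}{\mbox{TeV}^{-2}}\right)\left(\frac{10^{-3}}{v_\chi}\right).
\label{eq:phase}
\end{equation}
Averaging over speeds gives $\langle p\rangle=1/2$ for upward-going DM. The result stays near this value down to $G_X\simeq(18\mbox{ TeV})^{-2}$.

A small splitting changes this little. Write the state as a unit Bloch vector $\vec b$, with $p=(1-b_z)/2$. It precesses about an axis tilted from $\hat x$ toward $\pm\hat z$ by $\beta=\arctan(|\delta|/2V)$. Inside the Earth, $\beta\le\beta_0\equiv|\delta|/2V_\oplus$.

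In a frame that follows the axis, the motion is a precession plus a rotation at rate $\dot\beta$. Dropping the rotation changes the final vector by at most $\int|\dot\beta|\,dt$. This is at most $2\beta_0$, since the density rises and then falls along a chord. With precession alone, the average over the large phase leaves a vector along the final axis, whose $z$ component is at most $\beta_0$ in magnitude. Adding the two terms,
\begin{equation}
\left|\langle p\rangle-\frac12\right|\le\frac{3|\delta|}{4V_\oplus}.
\label{eq:pbound}
\end{equation}
Thus $\langle p\rangle\ge0.35$ for $|\delta|\le V_\oplus/5$. For larger splittings, a uniform medium gives $\langle p\rangle=2V^2/(4V^2+\delta^2)$.

It remains to find the fraction $F$ of DM that moves upward. We use a Maxwellian halo with one-dimensional dispersion 156 km/s. The Earth moves through it at 232 km/s toward declination $48^\circ$, and Kamioka lies at latitude $36.4^\circ$. The vertical velocity is Gaussian, so at hour angle $h$
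\begin{equation}
F(h)=\Phi\left[-1.49\,(0.441+0.539\cos h)\right],
\label{eq:F}
\end{equation}
where $\Phi$ is the standard normal distribution function. At $h=0,\pi/4,\pi/2,3\pi/4,\pi$, this equals $0.072$, $0.110$, $0.256$, $0.464$, $0.558$. The daily mean is 0.29. Ignoring any conversion in the overburden, we find $P\simeq0.14$ for $\delta=0$ and
\begin{equation}
P\gtrsim0.1\qquad\mbox{for }|\delta|\le V_\oplus/5 .
\end{equation}
We use $P=0.1$ below.

\subsection{Decays in the detector}

With $\rho=0.3\mbox{ GeV/cm}^3$ and a fiducial volume $\Omega=2.25\times10^{10}\mbox{ cm}^3$, the decay rate in Super-K is
\begin{equation}
R=P\,\frac{\rho}{m}\,\Omega\,\Gamma_{\rm vis}.
\label{eq:R}
\end{equation}
For ${\cal O}_{VR}$, we can eliminate $\Gamma_{\rm vis}$ using Eq.~(\ref{eq:tau}):
\begin{equation}
R\,\tau_\chi=\frac{P}{\eta^2}\,\frac{\rho\,\Omega}{m}.
\label{eq:gain}
\end{equation}
If $f$ itself is the DM, the same relation holds with $P/\eta^2$ replaced by 1. At the point (\ref{eq:bench}), $P/\eta^2\simeq1.4\times10^{14}$. This factor is what removes the obstacle described in the introduction.

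We now need the widths, for which we neglect $m_e$ and set $x=m_\pi^2/m^2$. A coupling $\kappa\,\pi\,\bar eP_{L,R}f$ gives the width $|\kappa|^2m(1-x)^2/32\pi$. A dipole $d\,\bar\nu\sigma^{\mu\nu}P_RfF_{\mu\nu}$ gives $|d|^2m^3/4\pi$. Each is doubled by the conjugate channel, since $f$ is Majorana.

The pion matrix elements give $|\kappa|=G_{VR}f_\pi m/2$ for ${\cal O}_{VR}$ and $|\kappa|=G_Sf_\pi B_0/2$ for either scalar operator. Here $f_\pi=130$ MeV and $B_0=m_\pi^2/(m_u+m_d)\simeq2.8$ GeV. Through $W$ exchange, ${\cal O}_{\tilde V}$ couples $\bar\ell_R\gamma^\mu f$ to the SM left-handed current with strength $G_{\tilde V}$.

For ${\cal O}_W$ we have $|d|=G_Wev/\sqrt2$, with $v=246$ GeV. For ${\cal O}_T$, the photon matrix element of $\bar d\sigma_{\mu\nu}d$ is $eQ_df_\gamma F_{\mu\nu}$, with $|f_\gamma|\simeq45$ MeV from the lattice \cite{Bali}. This gives $|d|=G_Te|f_\gamma|/3$. The widths are then
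\begin{align}
\Gamma_{VR}(e\pi)&=\frac{G_{VR}^2f_\pi^2m^3(1-x)^2}{64\pi}, &
\Gamma_S(e\pi)&=\frac{G_S^2f_\pi^2B_0^2m(1-x)^2}{64\pi},\nonumber\\
\Gamma_{\tilde V}(e\pi)&=\frac{G_{\tilde V}^2|V_{ud}|^2f_\pi^2m^3(1-x)^2}{64\pi}, &
\Gamma_{\tilde V}(ee\nu)&=\frac{G_{\tilde V}^2m^5}{768\pi^3},\label{eq:widths}\\
\Gamma_W(\nu\gamma)&=G_W^2\,\alpha v^2m^3, &
\Gamma_T(\nu\gamma)&=\frac29G_T^2\,\alpha f_\gamma^2m^3 .\nonumber
\end{align}
The widths $\Gamma_W$ and $\Gamma_{\tilde V}(ee\nu)$ are twice those of Ref.~\cite{KS}, as they should be. Omitted channels could only strengthen the limits.

Super-K records about 8 fully contained events per day with visible energy above 30 MeV, with a selection efficiency close to one \cite{SK}. We subtract no background and require only $R<10$ per day. For every entry in Table \ref{tab}, the decay products include at least 50 MeV of electromagnetic energy. Equation (\ref{eq:R}) gives
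\begin{equation}
\Gamma_{\rm vis}<1.13\times10^{-37}\,m\left(\frac{0.1}{P}\right).
\label{eq:limit}
\end{equation}
Inserting the widths (\ref{eq:widths}), we obtain Table \ref{tab}.

\begin{table}[h]
\begin{tabular}{l|cccc}
\hline
Operator & \ $m=100$ MeV\ & \ 200 MeV\ & \ 300 MeV\ & \ 400 MeV\ \\
\hline
${\cal O}_{VR}$ & -- & $5.3\times10^4$ & $8.0\times10^4$ & $9.8\times10^4$\\
${\cal O}_{\tilde V}$ & $1.4\times10^4$ & $5.3\times10^4$ & $8.1\times10^4$ & $9.9\times10^4$\\
${\cal O}_{Su}$, ${\cal O}_{Sd}$ & -- & $2.0\times10^5$ & $2.4\times10^5$ & $2.6\times10^5$\\
${\cal O}_T$ & $2.3\times10^4$ & $3.3\times10^4$ & $4.0\times10^4$ & $4.6\times10^4$\\
${\cal O}_W$ & $2.5\times10^6$ & $3.5\times10^6$ & $4.3\times10^6$ & $5.0\times10^6$\\
\hline
\end{tabular}
\caption{Super-K lower limits on $\Lambda/\sqrt{|C_I|}$ in TeV, for $P=0.1$ and $\Gamma_{\rm vis}\tau_0\ll1$. They depend on the $X$ couplings only through $P$, and scale as $(P\rho)^{1/4}$.}
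\label{tab}
\end{table}

Consider ${\cal O}_{VR}$ at the point (\ref{eq:bench}), with its coefficient at the limit. The visible lifetime of $f$ is $1.5\times10^{13}$ s, but
\begin{equation}
\tau_\chi\simeq2\times10^{28}\mbox{ s}.
\end{equation}
This exceeds the limits of Refs.~\cite{SW,Voyager}, and also the stricter value $10^{28}$ s adopted in Ref.~\cite{SDDM}. The total Super-K event count is therefore already more sensitive to this operator than searches for halo decays.

For the other operators, the numerical factor in Eq.~(\ref{eq:gain}) differs. For example, $X$ exchange turns ${\cal O}_T$ into ${\cal O}_{Sd}$, which gives a much larger width. In every case, however, the $\chi$ width scales as $(g_Dg_B)^2$. By Eq.~(\ref{eq:phase}), it can be lowered by a further factor of $10^5$ without reducing $P$, provided $\delta$ is lowered along with $V_\oplus$.

A dedicated search would go further. The two-body modes give an electron of energy $m(1-x)/2$ or a photon of energy $m/2$. When conversion in the overburden is negligible, as it is at the point (\ref{eq:bench}), the rate follows $F(h)$ and varies by a factor of about eight over a sidereal day. A similar modulation occurs for luminous DM \cite{Eby}. A sensitivity of ten events per year would multiply each entry in Table \ref{tab} by 4.4, bringing ${\cal O}_{VR}$ to $4\times10^5$ TeV.

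\subsection{Capture}

Below $m_\pi$, the signal of ${\cal O}_{VR}$ is $fp\to e^+n$. Its rate is $P$ times that computed in Ref.~\cite{KS}. The limits obtained there become 67, 51 and 45 TeV at 20, 50 and 80 MeV. At fixed capture rate, the DM lifetime again grows by $P/\eta^2$.

The decay constraint then disappears regardless of hadronic uncertainties. Suppose that the induced ratio $G_{\tilde V}/G_{VR}$ were as large as $G_F\times(1\mbox{ GeV})^2\simeq10^{-5}$. Take $m=80$ MeV, $G_{VR}=(45\mbox{ TeV})^{-2}$ and $\eta\le2.6\times10^{-8}$. Equations (\ref{eq:tau}) and (\ref{eq:widths}) would still give $\tau_\chi>10^{29}$ s.

\section{Discussion}
\label{sec:disc}

Our results apply to the two-state theory of Eq.~(\ref{eq:L}). They do not tighten the bounds when $f$ alone is the DM. In that case halo decays remain far more constraining above $m_\pi$, and no detector signal is possible. What we have extended is the range of operators, masses and scales in which a neutrino detector could make a discovery.

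The main assumption is the small splitting. It is protected by the phase symmetry of $\psi$, which is restored when $\delta$, $C_I$ and $y$ vanish. Two insertions of ${\cal O}_{VR}$, cut off at $M$, give the order-of-magnitude estimate
\begin{equation}
\delta\sim\frac{3m\,(G_{VR}M^2)^2}{(16\pi^2)^2}
\simeq8\times10^{-15}\mbox{ eV}\left(\frac{10^5\mbox{ TeV}}{\Lambda/\sqrt{|C_{VR}|}}\right)^4\left(\frac{M}{2\mbox{ TeV}}\right)^4
\end{equation}
at $m=400$ MeV. This is of order $V_\oplus$ at the present limit, and smaller in the range a dedicated search would cover. The estimate presumes TeV-scale particles with very small couplings, and we have not constructed such a completion. If $M\sim\Lambda$, or if the heavy particles split the states at one loop, a cancellation against the bare splitting is needed. A large cancellation is also needed for capture at scales below 100 TeV. The rates derived above hold for the physical value of $\delta$, however it arises.

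Coherence is essential to the size of the effect. Ordinary scattering $\chi A\to fA$ in a uniform Earth gives a surface fraction
\begin{equation}
P_{\rm inc}=n_B\bar A\,\frac{G_X^2m^2}{\pi}\,\frac{R_\oplus}{2}\simeq7\times10^{-7}
\end{equation}
at the point (\ref{eq:bench}). Here $n_B=3.3\times10^{24}\mbox{ cm}^{-3}$, the mass-weighted nucleon number is $\bar A\simeq33$, and $R_\oplus/2$ is the chord length averaged over all directions. This is five orders of magnitude below the coherent result. Moreover, $P_{\rm inc}/\eta^2$ does not improve as the couplings are reduced, whereas $P/\eta^2$ does.

We have checked the astrophysical constraints on $X$ only at the point (\ref{eq:bench}). For masses below about 300 MeV, supernova cooling will exclude an interval of $G_X$, which we have not mapped. We expect the allowed values to lie near the weak end of the regenerating range or in the trapping regime. The Sun also regenerates $f$, and the subsequent decays in the heliosphere may provide a complementary signal that grows with $\tau_0$.

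\section{Conclusions}
\label{sec:conc}

Lifetime limits have confined the direct detection of DM through these dimension-six interactions to one operator, to masses below $m_\pi$, and to scales near 100 TeV. These restrictions rest on the assumption that the halo and the detector contain the same state. For a nearly Dirac fermion, coherent regeneration in the Earth invalidates that assumption. In our example it increases the product of event rate and halo lifetime by $10^{14}$.

All six operators can then give signals. Existing Super-K data probe ${\cal O}_{VR}$ to an effective scale of $10^5$ TeV and ${\cal O}_W$ to $5\times10^6$ TeV. The signature is a monoenergetic electron or photon whose rate varies with sidereal time, and it can be sought in the atmospheric neutrino samples already recorded.

\end{document}
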